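# A SHORT PROOF OF THE OVERFLOW ASYMPTOTICS FOR TANDEM QUEUES WITH GAUSSIAN INPUTS

Claude

*Autonomous unpublished manuscript*

For a two-node tandem queue fed by many Gaussian sources, Mandjes and van Uitert proved that the overflow probability of the second queue has an exponential decay rate. They bounded this rate from below and gave conditions under which the bound is exact. We give a shorter proof of these results. It rests on one fact about paths: after amplifying an overflow path slightly and waiting until the first queue is empty, the second queue is strictly above its threshold. Together with Schilder's theorem this gives the existence of the decay rate, and it reduces the lower bound to Bessel's inequality for two vectors. The smoothness and concavity assumptions of the original proof are not needed.

**1. Introduction.** Gaussian processes are a standard model for heavily aggregated network traffic. Suppose that $n$ independent centered Gaussian sources, each with variance function $v(\cdot)$, feed a queue served at rate $nc$. The probability that the queue exceeds $nb$ then decays exponentially in $n$, at rate $\inf_{t>0}(b+ct)^2/2v(t)$; see [1, 2]. A queue further downstream is harder to analyze, because its input is no longer Gaussian.

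Mandjes and van Uitert [8] treated the second queue of a tandem. Their main result has three parts:

- The decay rate $J$ exists ([8], Theorem 3.1).
- If $\sqrt{v}$ is $\mathcal C^2$, strictly increasing and strictly concave, then $J\ge\inf_t\sup_s\Upsilon(s,t)$ for an explicit function $\Upsilon$ ([8], Theorem 3.2 and Corollary 3.5).
- The bound is exact, with an explicit most probable path, if the first server is fast enough or a correlation inequality holds ([8], Theorems 3.8 and 3.11).

Their proof first determines the closure of the overflow set and perturbs the paths in it. It then uses Cramér's theorem and a case analysis of a bivariate quadratic program, in which concavity excludes one case. Finally it fixes the sign of a quantity at the optimum, using a unimodality theorem from [3].

A textbook account of the subject is [5]. Zubeldia and Mandjes [9] extend the scheme of [8] to acyclic networks. They drop concavity at the price of a third case in the bound, and refer to [8] for the existence argument. Mandjes, Mannersalo and Norros [6] describe the exact most probable paths by means of the theory of infinite intersections developed in [7].

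We prove all three parts from Schilder's theorem and one elementary lemma, Lemma 3.2. The lemma gives the existence of $J$. It also shows that we may take the traffic in the relevant window $(-t,0]$ to be *exactly* $b+c_2t$, so that no quadratic program is left to solve. The sign needed for tightness follows from the correlation inequality itself. Neither the lemmas of [8] nor the results of [3, 7] are used.

Several ingredients are borrowed. The function $\Upsilon$, its decomposition into two costs, the candidate paths and the plan of proving tightness by checking their feasibility all come from [8]. Multiplying a path by a constant is a standard device in large deviations. As we recall it, [6] also works with paths for which the first queue is empty at the overflow epoch. We have not compared its text with ours, and claim no priority for that reduction. Our contribution is to obtain existence and this reduction from a single lemma, for all variance functions, and to shorten the remaining steps accordingly.

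Section 2 describes the model and states Schilder's theorem. Section 3 contains the proof of the main result. Section 4 gives an example, and Section 5 applies the key lemma to priority queues.

## 2. Model and preliminaries.

We first fix the model and notation, which follow [8], and then express overflow as a property of a single path.

### 2.1. *Tandem model.*

Two queues in series have service rates $nc_1$ and $nc_2$, with $c_1>c_2>0$. The first is fed by $n$ sources, and its output feeds the second. With $Q_{2,n}$ the stationary content of the second queue and $b>0$, we study

$$J:=-\lim_{n\to\infty}\frac1n\log\mathbb P(Q_{2,n}>nb).$$

Throughout, $t_0:=b/(c_1-c_2)$.

### 2.2. *Gaussian sources.*

The sources $A_i(\cdot)$ are independent copies of a centered Gaussian process $A(\cdot)$ on $\mathbb R$ with continuous paths, stationary increments and $A(0)=0$. A nonzero mean rate can be absorbed into $c_1$ and $c_2$. The variance function $v(t):=\operatorname{Var}A(t)$ is not identically zero, and satisfies $v(t)/t^\alpha\to0$ as $t\to\infty$ for some $\alpha<2$.

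We write $X_t:=-A(-t)$ for the traffic of one source in $(-t,0]$. For $s,t\ge0$,

$$\Gamma(s,t):=\mathbb E[X_sX_t]=\tfrac12\big(v(s)+v(t)-v(|t-s|)\big).$$

### 2.3. *Sample-path large deviations.*

Let $\Omega$ be the space of continuous $f:\mathbb R\to\mathbb R$ with $f(0)=0$ and $f(r)/r\to0$ as $|r|\to\infty$, normed by $\|f\|:=\sup_r|f(r)|/(1+|r|)$. The process $A$ can be realized in $\Omega$; see [1]. For $f\in\Omega$ put $\hat f(t):=-f(-t)$.

Let $H$ be the closed linear span of the variables $A(r)$ in $L^2$. Each $Z\in H$ defines a path $f_Z(r):=\mathbb E[ZA(r)]$, for which $\hat f_Z(t)=\mathbb E[ZX_t]$. The map $Z\mapsto f_Z$ is the usual isometry of $H$ onto the reproducing kernel Hilbert space of $A$, which is a subset of $\Omega$. Define

$$I(f_Z):=\tfrac12\mathbb EZ^2,$$

and let $I=\infty$ on all other paths. Write $\bar A_n:=n^{-1}\sum_{i=1}^nA_i$.

THEOREM 2.1 (Generalized Schilder; see [1] and [4], Section 3.4). *For closed $F\subseteq\Omega$ and open $G\subseteq\Omega$,*

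$$\limsup_{n\to\infty}\frac1n\log\mathbb P(\bar A_n\in F)\le-\inf_FI,\qquad \liminf_{n\to\infty}\frac1n\log\mathbb P(\bar A_n\in G)\ge-\inf_GI.$$

Define the time shift by $(\theta_uf)(r):=f(u+r)-f(u)$. Since the increments are stationary, $A(r)\mapsto A(u+r)-A(u)$ extends to a unitary map $U$ of $H$, and $\theta_uf_Z=f_{U^{-1}Z}$. Hence

$$I(\theta_u(\lambda f))=\lambda^2I(f)\qquad\text{for }u\in\mathbb R,\ \lambda>0. \tag{1}$$

### 2.4. *Many-sources scaling.*

For $f\in\Omega$ and $c>0$, put

$$W_c(f):=\max_{t\ge0}\big(\hat f(t)-ct\big)\ge0,\qquad q(f):=W_{c_2}(f)-W_{c_1}(f).$$

Here $W_{c_1}$ is the content of the first queue at time $0$, and $W_{c_2}$ is the content of both queues together. Thus $Q_{2,n}=nq(\bar A_n)$. As in [8], this identity is the definition of the second queue under Gaussian input.

The function $c\mapsto W_c(f)$ is a maximum of affine functions. It is therefore convex, and hence continuous, on $(0,\infty)$. If $\|g-f\|\le\varepsilon<c$, then

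$$W_{c+\varepsilon}(f)-\varepsilon\le W_c(g)\le W_{c-\varepsilon}(f)+\varepsilon.$$

It follows that $W_c$ and $q$ are continuous on $\Omega$.

The overflow set of [8] is

$$\mathcal S:=\{f\in\Omega:\exists\,t>t_0\ \forall\,s\in(0,t):\hat f(t)-\hat f(s)>b+c_2t-c_1s\}.$$

We mostly work with the simpler sets

$$\mathcal E_t:=\{f\in\Omega:\hat f(t)=b+c_2t,\ \hat f(s)\le c_1s\text{ for all }s\in[0,t]\},\qquad t>0.$$

LEMMA 2.2. *We have $\{q>b\}\subseteq\mathcal S\subseteq\{q\ge b\}$, and $\mathcal E_t\subseteq\{q\ge b\}$ for all $t>0$.*

PROOF. Let $q(f)>b$, and let $t$ attain the maximum in $W_{c_2}(f)$. Then $\hat f(t)-\hat f(s)>b+c_2t-c_1s$ for all $s\ge0$. Taking $s=t$ gives $t>t_0$, so $f\in\mathcal S$.

A path in $\mathcal S$ or in $\mathcal E_t$ satisfies, for some $t$,

$$\hat f(t)-\hat f(s)\ge b+c_2t-c_1s\qquad\text{for all }s\in[0,t].$$

This forces $t\ge t_0$, and it gives $\hat f(s)-c_1s\le W_{c_2}(f)-b$ for $s\le t$. The same bound holds for $s\ge t_0$, where $c_1s\ge b+c_2s$. Maximizing over $s$ gives $q(f)\ge b$. $\square$

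## 3. Analysis.

We prove the existence of $J$ in Section 3.1, the lower bound in Section 3.2 and its tightness in Section 3.3.

### 3.1. *Decay rate of the overflow probability.*

THEOREM 3.1. *The limit $J$ exists in $[0,\infty]$. Moreover $\overline{\mathcal S}=\{q\ge b\}$, and*

$$J=\inf_{\mathcal S}I=\inf_{\overline{\mathcal S}}I=\inf_{t>t_0}\inf_{\mathcal E_t}I.$$

The proof uses the set

$$\mathcal G:=\{g\in\Omega:W_{c_1}(g)=0,\ q(g)>b\}$$

of paths that overflow strictly while the first queue is empty.

LEMMA 3.2. *Let $q(f)\ge b$ and $\lambda>1$. Then $\theta_\tau(\lambda f)\in\mathcal G$ for some $\tau\ge0$. Also, $\lambda f$ lies in the closure of $\{q>b\}$.*

PROOF. Put $h:=\lambda f$, so that $W_c(h)=\lambda W_{c/\lambda}(f)$. The chord slopes of the convex function $c\mapsto W_c(f)$ do not increase when both endpoints move to the left. Therefore

$$\frac{q(h)}{c_1-c_2}=\frac{W_{c_2/\lambda}(f)-W_{c_1/\lambda}(f)}{c_1/\lambda-c_2/\lambda}\ge\frac{W_{c_2}(f)-W_{c_1}(f)}{c_1-c_2},$$

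and so $q(h)\ge b$.

If $W_{c_1}(h)=0$, then $q(h)=W_{c_2}(h)\ge\lambda W_{c_2}(f)\ge\lambda b>b$. Both claims then hold, with $\tau=0$.

If $W_{c_1}(h)>0$, we wait until the first queue empties. With $M_c(u):=\min_{r\le u}(h(r)-cr)$, we have

$$W_c(\theta_uh)=h(u)-cu-M_c(u),\qquad q(\theta_uh)=(c_1-c_2)u+M_{c_1}(u)-M_{c_2}(u).$$

The function $h(u)-c_1u$ vanishes at $u=0$ and tends to $-\infty$. Let $\tau>0$ be the first positive time at which it equals $M_{c_1}(0)=-W_{c_1}(h)$. Then $M_{c_1}$ is constant on $[0,\tau]$, and $W_{c_1}(\theta_\tau h)=0$. Since $M_{c_2}$ is nonincreasing,

$$q(\theta_uh)\ge q(h)+(c_1-c_2)u>b\qquad\text{for }0<u\le\tau.$$

Taking $u=\tau$ proves the first claim. The second follows on letting $u\downarrow0$. Indeed, $\theta_uh\to h$ in $\Omega$, because $h$ is uniformly continuous on compact sets and $h(r)/r\to0$ as $|r|\to\infty$. $\square$

PROOF OF THEOREM 3.1. The set $\{q\ge b\}$ is closed, so Lemmas 2.2 and 3.2, with $\lambda\downarrow1$, give $\overline{\mathcal S}=\{q\ge b\}$.

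By Lemma 3.2 and (1), $\inf_{\mathcal G}I\le\lambda^2\inf_{\{q\ge b\}}I$ for every $\lambda>1$. Hence *$I$ has the same infimum over every set between $\mathcal G$ and $\{q\ge b\}$.* Among these sets are the open set $\{q>b\}$, the set $\mathcal S$ and the closed set $\{q\ge b\}$. By Theorem 2.1, $J$ exists and equals this common infimum.

The union $\bigcup_{t>t_0}\mathcal E_t$ is also such a set. It lies in $\{q\ge b\}$ by Lemma 2.2. If $g\in\mathcal G$, then $\hat g(s)\le c_1s$ for all $s\ge0$, and $\hat g(r)>b+c_2r$ for some $r$. These two inequalities force $r>t_0$. Since $\hat g(t)/t\to0$, there is a $t>r$ with $\hat g(t)=b+c_2t$, and then $g\in\mathcal E_t$. $\square$

### 3.2. *Lower bound on the decay rate.*

For $0<s<t$ with $v(t)>0$, split $X_s$ into its projection on $X_t$ and the orthogonal remainder

$$Y_{s,t}:=X_s-\frac{\Gamma(s,t)}{v(t)}X_t.$$

The conditional mean and variance of $X_s$ given $X_t=b+c_2t$ are

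$$k(s,t):=\frac{\Gamma(s,t)}{v(t)}(b+c_2t),\qquad w(s,t):=\mathbb EY_{s,t}^2.$$

Define

$$L(t):=\frac{(b+c_2t)^2}{2v(t)},\qquad \Upsilon(s,t):=L(t)+\frac{\max\{k(s,t)-c_1s,0\}^2}{2w(s,t)}.$$

We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, and we set $\Upsilon(s,t)=\infty$ if $v(t)=0$.

This is the function $\Upsilon$ of [8]. It is written there as $L(t)$ if $k(s,t)\le c_1s$, and as $\Lambda(b+c_2t,b+c_2t-c_1s)$ otherwise, where $\Lambda$ is the quadratic rate function of $(X_t,X_t-X_s)$. When $w(s,t)>0$, passing to the independent coordinates $(X_t,Y_{s,t})$ gives

$$\Lambda(b+c_2t,b+c_2t-c_1s)=L(t)+\frac{(k(s,t)-c_1s)^2}{2w(s,t)}, \tag{2}$$

so the two definitions agree.

THEOREM 3.3. *We have*

$$J\ge J^\circ:=\inf_{t>t_0}\sup_{s\in(0,t)}\Upsilon(s,t).$$

PROOF. Let $f_Z\in\mathcal E_t$ and $s\in(0,t)$. Then $\mathbb E[ZX_t]=b+c_2t$, so $v(t)>0$. Also

$$\mathbb E[ZY_{s,t}]=\hat f_Z(s)-k(s,t)\le c_1s-k(s,t).$$

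Bessel's inequality for the orthogonal pair $X_t,Y_{s,t}$ now gives

$$I(f_Z)=\tfrac12\mathbb EZ^2\ge\frac{(\mathbb E[ZX_t])^2}{2v(t)}+\frac{(\mathbb E[ZY_{s,t}])^2}{2w(s,t)}\ge\Upsilon(s,t).$$

If $w(s,t)=0$, then $\mathbb E[ZY_{s,t}]=0$ and $k(s,t)\le c_1s$, so this remains true under our conventions. Take the supremum over $s$ and apply Theorem 3.1. $\square$

### 3.3. *Tightness of the decay rate.*

As in [8], a *most probable path* is a path $f^\star\in\overline{\mathcal S}$ with $I(f^\star)=J$. Every $\mathcal E_t$ lies in $\overline{\mathcal S}$, so it suffices to find a path $f^\star$ in some $\mathcal E_t$ with $I(f^\star)\le J^\circ$. In that case

$$J\le I(f^\star)\le J^\circ\le J. \tag{3}$$

REGIME (A) (fast first server). The function $L:(0,\infty)\to(0,\infty]$ is continuous, is finite somewhere, and tends to $\infty$ at both ends. Let $t^F$ be a minimizer, and put

$$c_1^F:=\sup_{s\in(0,t^F)}\frac{k(s,t^F)}{s}.$$

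THEOREM 3.4. *If $c_1\ge c_1^F$, then $J=J^\circ=L(t^F)$, and a most probable path is*

$$f^\star(r)=\mathbb E\big(A(r)\mid X_{t^F}=b+c_2t^F\big).$$

PROOF. We have $f^\star=f_Z$ with $Z=(b+c_2t^F)X_{t^F}/v(t^F)$. Thus $\hat f^\star(t^F)=b+c_2t^F$, and $\hat f^\star(s)=k(s,t^F)\le c_1s$ on $(0,t^F)$. By continuity, $f^\star\in\mathcal E_{t^F}$. Since $I(f^\star)=L(t^F)=\min L\le J^\circ$, the result follows from (3). $\square$

REGIME (B) (slow first server). Let $t^\star>t_0$ and $s^\star\in(0,t^\star)$ be optimizers in Theorem 3.3, so that

$$\Upsilon(s^\star,t^\star)=\sup_{s\in(0,t^\star)}\Upsilon(s,t^\star)=J^\circ.$$

Abbreviate $Y_s:=Y_{s,t^\star}$ and $w(s):=w(s,t^\star)$. For $s\in(0,t^\star)$ put

$$\bar m(s):=\frac{k(s,t^\star)-c_1s}{\sqrt{w(s)}},\qquad \rho(s):=\frac{\mathbb E[Y_sY_{s^\star}]}{\sqrt{w(s)w(s^\star)}}\le1.$$

These are the functions $\bar m$ and $\rho$ of [8], evaluated at $-s$. Condition (4) below is condition (22) of that paper. As there, it presupposes that its terms are defined: $v(t^\star)>0$, $w>0$ on $(0,t^\star)$, and $\bar m(s^\star)\ne0$. See also Remarks 3.6 and 3.7.

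THEOREM 3.5. *Suppose that*

$$\frac{\bar m(s)}{\bar m(s^\star)}\le\rho(s)\qquad\text{for all }s\in(0,t^\star). \tag{4}$$

*Then $J=J^\circ=\Lambda(b+c_2t^\star,b+c_2t^\star-c_1s^\star)$, and a most probable path is*

$$f^\star(r)=\mathbb E\big(A(r)\mid X_{t^\star}=b+c_2t^\star,\ X_{s^\star}=c_1s^\star\big).$$

PROOF. As $s\uparrow t^\star$, we have $w(s)\to0$ and $k(s,t^\star)-c_1s\to b-(c_1-c_2)t^\star<0$. Hence $\bar m(s)\to-\infty$. Since $\rho\le1$, condition (4) forces $\bar m(s^\star)>0$.

Gaussian regression on the orthogonal pair $X_{t^\star},Y_{s^\star}$ shows that $f^\star=f_Z$, where

$$Z=\frac{b+c_2t^\star}{v(t^\star)}X_{t^\star}-\frac{\bar m(s^\star)}{\sqrt{w(s^\star)}}Y_{s^\star}.$$

Thus $\hat f^\star(t^\star)=b+c_2t^\star$. For $s\in(0,t^\star)$, condition (4) gives

$$\hat f^\star(s)=k(s,t^\star)-\bar m(s^\star)\rho(s)\sqrt{w(s)}\le k(s,t^\star)-\bar m(s)\sqrt{w(s)}=c_1s.$$

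By continuity, $f^\star\in\mathcal E_{t^\star}$. Finally,

$$I(f^\star)=L(t^\star)+\tfrac12\bar m(s^\star)^2=\Upsilon(s^\star,t^\star)=J^\circ.$$

The result follows from (2) and (3). $\square$

This completes the proof of the main result of [8]. The hypothesis $c_1<c_1^F$, which [8] imposes in regime (B), was not used.

### 3.4. *Some remarks.*

REMARK 3.6. Under the assumption of [8], the degenerate cases $v(t)=0$ and $w(s,t)=0$ do not occur. Indeed, suppose that $\sigma:=\sqrt v$ is strictly increasing and strictly concave. Then for $0<s<t$,

$$0<\sigma(t)-\sigma(s)<\sigma(t-s)<\sigma(t)+\sigma(s).$$

Since $\sigma(t-s)$ is the $L^2$ distance between $X_s$ and $X_t$, these two variables are not collinear.

REMARK 3.7. The conclusion of Theorem 3.5 also holds in two boundary cases.

(i) If $\bar m(s^\star)=0$, the maximality of $s^\star$ gives $\bar m\le0$ on $(0,t^\star)$. The last two displays of the proof then hold without (4).

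(ii) Suppose that the infimum over $t$ is taken over $t\ge t_0$ and is attained at $t^\star=t_0$. Then $\Upsilon(s^\star,t^\star)\le J^\circ$, which suffices for (3), so only the sign of $\bar m(s^\star)$ needs a new argument. From $\Gamma(s,t)+\Gamma(t-s,t)=v(t)$ we see that $k(s,t_0)-c_1s$ changes sign under $s\mapsto t_0-s$. Hence $\bar m(s^\star)<0$ would contradict the maximality of $s^\star$.

REMARK 3.8. The preliminary bound in Theorem 3.2 of [8] reads $J\ge\inf_{t>t_0}\sup_{s\in(0,t)}\inf_{\mathcal U^{s,t}}I$, where

$$\mathcal U^{s,t}:=\{f:\hat f(t)\ge b+c_2t,\ \hat f(t)-\hat f(s)\ge b+c_2t-c_1s\}.$$

It follows at once from Theorem 3.1, because $\mathcal E_t\subseteq\mathcal U^{s,t}$.

## 4. Example.

We recover the Brownian formulas of [8]. For $v(t)=t$ we have $k(s,t)=s(b+c_2t)/t$, $t^F=b/c_2$ and $c_1^F=2c_2$. If $c_1\ge2c_2$, Theorem 3.4 gives $J=2bc_2$.

If $c_1<2c_2$, then $t_0>t^F$. Since $L$ increases on $[t^F,\infty)$, we get $J^\circ\ge L(t_0)$. The path $f_Z$ with $Z=c_1X_{t_0}$ satisfies $\hat f_Z(s)=c_1s$ on $[0,t_0]$. It therefore lies in $\mathcal E_{t_0}$, and its cost is $L(t_0)$. By (3),

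$$J=L(t_0)=\frac{bc_1^2}{2(c_1-c_2)}.$$

## 5. Priority queues.

Lemma 3.2 also gives the existence of the decay rate for the priority system of [8], where it is asserted by analogy with the tandem.

A link of rate $nc$ serves $n$ high-priority and $n$ low-priority Gaussian sources, all independent. Their mean rates are $\mu_h,\mu_\ell\ge0$, with $\mu:=\mu_h+\mu_\ell<c$, and their centered parts are as in Section 2.2. For a pair $f=(f_h,f_\ell)$ of centered paths, the scaled low-priority queue is the continuous functional

$$p(f):=W_{c-\mu}(f_h+f_\ell)-W_{c-\mu_h}(f_h).$$

Schilder's theorem holds on $\Omega\times\Omega$ with rate function $I(f)=I_h(f_h)+I_\ell(f_\ell)$. Let $\mathcal U_p^{s,t}$ be the set of pairs for which

$$\hat f_h(t)+\hat f_\ell(t)-(c-\mu)t\ge b+\max\{0,\hat f_h(s)-(c-\mu_h)s\}.$$

This is the set of the same name in [8], written in terms of centered paths.

THEOREM 5.1. *The decay rate $J_p$ of the probability that the low-priority queue exceeds $nb$ exists, and*

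$$J_p=\inf_{\{p\ge b\}}I\ge\inf_{t>0}\sup_{s>0}\inf_{\mathcal U_p^{s,t}}I.$$

PROOF. Let $p(f)\ge b$ and $I(f)<\infty$, and let $t$ attain the maximum in $W_{c-\mu}(f_h+f_\ell)$. Then $t>0$ and $f\in\mathcal U_p^{s,t}$ for all $s>0$, which gives the inequality. By Schilder's theorem, it remains to find pairs in $\{p>b\}$ whose cost exceeds $I(f)$ by arbitrarily little.

Let $v_\ell$ and $X_{\ell,t}$ be the low-priority versions of $v$ and $X_t$, and write $f_\ell=f_Z$. If $v_\ell(t)>0$, replace $Z$ by $Z+\varepsilon X_{\ell,t}$. This gives $p\ge b+\varepsilon v_\ell(t)$ and changes the cost by $O(\varepsilon)$.

If $v_\ell(t)=0$, then $\hat f_\ell(t)=0$, and so $p(f_h,0)\ge p(f)\ge b$. In particular $\mu_\ell>0$, and $p(\cdot,0)$ is the tandem functional $q$ with $c_1=c-\mu_h$ and $c_2=c-\mu$. For each $\lambda>1$, Lemma 3.2 supplies a pair $(g,0)\in\{p>b\}$ of cost $\lambda^2I_h(f_h)\le\lambda^2I(f)$. $\square$
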